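\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{On the expansion of the graphs $CD(k,q)$ and the sharpness of the bound $2\sqrt q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=p^e$ be a prime power, and let $CD(k,q)$ be a component of the Lazebnik--Ustimenko graph $D(k,q)$. Ustimenko's conjecture that $\lambda_2(CD(k,q))\le 2\sqrt q$ was proved by Gupta and Taranchuk for $k=5$ and odd $q$, and recently in general by Yang, Cai, Zhang and Sun. This bound gives no spectral gap for $q=3,4$. We prove that the graphs $CD(k,q)$ form an expander family for every $q\ge3$. Moreover, for each $\theta>\sqrt{q-1}\,(q^{1/4}+q^{-1/4})$, the number of their eigenvalues above $\theta$ is bounded independently of $k$. This threshold is below both $q$ and $2\sqrt q$ for $q=3,4,5$. We also show that $\lambda_2(CD(5,q))=2\sqrt q$ exactly when $q>4$ is a square or a non-prime power of $2$, $3$ or $5$. For these $q$, it follows that $\lambda_2(CD(k,q))=2\sqrt q$ for all $k\ge5$.
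\end{abstract}

\noindent\textbf{\textit{Keywords}} Expanders, Graph spectrum, Algebraically defined graphs, Ramanujan diagrams, Non-backtracking walks, Gauss sums.

\section{Introduction and Motivation}

Let $\Gamma$ be a finite connected $r$-regular graph, and write $r=\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$ for the eigenvalues of its adjacency matrix. Eigenvalues are always counted with multiplicity. The {\em Cheeger constant} $h(\Gamma)$ is the minimum of $|\partial S|/|S|$ over nonempty sets $S$ containing at most half of the vertices, where $\partial S$ is the set of edges leaving $S$. A sequence of $r$-regular graphs whose orders tend to infinity is an {\em expander family} if their Cheeger constants have a positive lower bound. Two classical facts explain the role of $\lambda_2$; see \cite{HLW} for both.

\begin{thm}[Alon--Milman, Dodziuk; Alon--Boppana]\label{Classical}
Every connected $r$-regular graph satisfies $h(\Gamma)\ge (r-\lambda_2)/2$. Along any sequence of such graphs whose orders tend to infinity, $\liminf\lambda_2\ge2\sqrt{r-1}$.
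\end{thm}

A graph with $\lambda_2\le 2\sqrt{r-1}$ is called {\em Ramanujan}.

Throughout, $q=p^e$ with $p$ prime. Lazebnik and Ustimenko \cite{LU} defined $q$-regular bipartite graphs $D(k,q)$, $k\ge2$, of order $2q^k$ and girth at least $k+4$. These graphs are edge-transitive, so their components are copies of a single graph $CD(k,q)$. We refer to \cite{LWang} for their place in extremal graph theory. Since $CD(k,q)$ covers $CD(k-1,q)$, its spectrum contains that of $CD(k-1,q)$ as a multiset. We call the remaining eigenvalues {\em new}.

Ustimenko conjectured that $\lambda_2(CD(k,q))\le2\sqrt q$. The cases $k=2,3$ follow from the work of Li, Lu and Wang \cite{LLW}, and the case $k=4$ is due to Moorhouse, Sun and Williford \cite{MSW}. Gupta and Taranchuk \cite{GT} settled $k=5,6$ for odd $q$. The full conjecture has now been deduced from Drinfeld's theorem on automorphic forms over function fields.

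\begin{thm}[Yang--Cai--Zhang--Sun \cite{YCZS}]\label{Known}
For all $k\ge2$ and all prime powers $q$, we have $\lambda_2(CD(k,q))\le2\sqrt q$.
\end{thm}

Two questions remain. First, $2\sqrt q\ge q$ for $q\le4$, so Theorem \ref{Known} does not decide whether the cubic graphs $CD(k,3)$ and the quartic graphs $CD(k,4)$ are expanders. Second, one would like to know when $2\sqrt q$ is the true value of $\lambda_2$. Our main theorem answers the first question.

\begin{thm}\label{Main}
Let $q\ge3$ be a prime power, and put $\theta_q=\sqrt{q-1}\,(q^{1/4}+q^{-1/4})$.
\begin{enumerate}[(i)]
\item For all $k\ge2$ we have $\lambda_2(CD(k,q))\le q-10^{-13}$. In particular, the graphs $CD(k,q)$ form an expander family.
\item For each $\theta>\theta_q$, the number of eigenvalues $\lambda\ge\theta$ of $CD(k,q)$ is bounded independently of $k$. Hence, for all sufficiently large $k$, every new eigenvalue satisfies $|\lambda|<\theta$.
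\end{enumerate}
\end{thm}

The range $q\ge3$ is best possible, as the graphs $CD(k,2)$ are cycles. The constant in (i) is not optimized. Part (ii) goes beyond Theorem \ref{Known} precisely for $q=3,4,5$, where the rounded values are as follows.
\[
\begin{array}{c|ccc}
q&2\sqrt{q-1}&\theta_q&\min(q,2\sqrt q)\\ \hline
3&2.828&2.936&3\\
4&3.464&3.674&4\\
5&4&4.328&4.472
\end{array}
\]

For larger $q$, the same method gives new information on a standard family of subgraphs \cite{LWang}. Given $A,B\subseteq\F_q$, let $D(k,q)[A,B]$ be the subgraph induced by the points with first coordinate in $A$ and the lines with first coordinate in $B$. If $|A|=|B|=r$, this graph is $r$-regular. Theorem \ref{Known} and interlacing give a spectral gap when $r>2\sqrt q$. We only need $r>\sqrt q+1$.

\begin{thm}\label{Sub}
Let $A,B\subseteq\F_q$ with $|A|=|B|=r\ge3$, and let $\theta>\sqrt{r-1}\,(q^{1/4}+q^{-1/4})$. The number of eigenvalues $\lambda\ge\theta$ of any component of $D(k,q)[A,B]$ is bounded in terms of $q$, $r$ and $\theta$ only. If $r>\sqrt q+1$, these components form an expander family as $k\to\infty$.
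\end{thm}

We answer the second question completely for $k=5$, which gives the sharp form of the theorem of \cite{GT}.

\begin{thm}\label{Equality}
If $q>4$ is a square, or a non-prime power of $2$, $3$ or $5$, then $\lambda_2(CD(5,q))=2\sqrt q$. For every other prime power $q$, we have $\lambda_2(CD(5,q))<2\sqrt q$.
\end{thm}

For even $q$, the eigenvalue $2\sqrt q$ is already visible in the spectrum of $D(4,q)$ found in \cite{MSW}, so our contribution here concerns odd $q$. Since $\lambda_2(CD(k,q))$ is nondecreasing in $k$, Theorems \ref{Known} and \ref{Equality} have the following consequence.

\begin{cor}\label{AllK}
Let $q>4$ be a square, or a non-prime power of $2$, $3$ or $5$. Then $\lambda_2(CD(k,q))=2\sqrt q$ for every $k\ge5$. In particular, none of these graphs is Ramanujan.
\end{cor}

Our starting point is the idea of \cite{YCZS}: describe $D(k,q)$ by $2\times2$ matrices over $\F_q[t]/(t^n)$, and place it inside a quotient of a $(q+1)$-regular tree. We then replace interlacing by a comparison of long non-backtracking walks, weighted by the entrywise square of a spectral projection. Squaring makes the weights nonnegative, so walks that leave the graph can be discarded. The ingredients have precedents. Kahale \cite{Kahale} used the Ramanujan bound to control subgraphs. Gamburd \cite{Gamburd}, following Sarnak and Xue, bounded counts in a thin group by counts in an ambient lattice. Squared inner products are related to the number of large eigenvalues in the work of Barak, Raghavendra and Steurer \cite{BRS}.

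Section \ref{SecCoset} constructs coset graphs that cover $D(k,q)$, and Section \ref{SecBack} lists the results we quote. Section \ref{SecWalk} contains the comparison of walks. We prove Theorems \ref{Main} and \ref{Sub} in Section \ref{SecLarge}, and Theorem \ref{Equality} in Section \ref{SecFive}.

\section{The graphs \boldmath{$D(k,q)$} and their covering coset graphs}\label{SecCoset}

The graph $D(k,q)$ has {\em points} $(p_1,\dots,p_k)$ and {\em lines} $[\ell_1,\dots,\ell_k]$, both ranging over $\F_q^k$. A point and a line are adjacent when the following equations hold for all indices up to $k$:
\begin{equation}\label{Def}
p_2+\ell_2=p_1\ell_1,\quad p_3+\ell_3=p_1\ell_2,\quad
p_i+\ell_i=\begin{cases}p_{i-2}\ell_1,& i\equiv0,1\pmod 4,\\ p_1\ell_{i-2},& i\equiv 2,3\pmod 4,\end{cases}\quad(i\ge4).
\end{equation}
The {\em color} of a vertex is its first coordinate. Each vertex has exactly one neighbor of each color.

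We use a variant of the matrix model of \cite{YCZS} that treats points and lines alike. Write $f_j$ for the coefficient of $t^j$ in $f$. For $n\ge2$, define the group
\[
G_n=\left\{g=\mat abcd\in GL_2(\F_q[t]/(t^n)):\ a_0=d_0=1,\ c_0=0,\ \det g\equiv1 \bmod t^2\right\}.
\]
For $x,y\in\F_q$, put
\[
u(y)=\mat 1y01,\qquad v(x)=\mat10{xt}1,
\]
and let $U=\{u(y)\}$ and $V=\{v(x)\}$. Let $\Gamma_n$ be the bipartite graph with points $gU$, lines $gV$ and edges $\{gU,gV\}$, where $g\in G_n$.

The map $g\mapsto(c_1,b_0)$ is a homomorphism $G_n\to\F_q^2$. It sends $u(y)$ to $(0,y)$ and $v(x)$ to $(x,0)$. We may therefore give $gU$ the color $c_1$ and $gV$ the color $b_0$. The neighbors of $gU$ are the lines $gu(y)V$, and those of $gV$ are the points $gv(x)U$. So in $\Gamma_n$, too, each vertex has exactly one neighbor of each color.

\begin{lem}\label{Cover}
For $n\ge k$, there is a surjective color-preserving covering map $\Gamma_n\to D(k,q)$.
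\end{lem}

\begin{proof}
Each point has a unique representative $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $b_0=0$. Each line has a unique representative $g'=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$ with $c'_1=0$. For these matrices the determinant condition reads $d_1=-a_1$ and $d'_1=-a'_1$. Set $p_1=c_1$ and $\ell_1=b'_0$, and for $j\ge1$ set
\begin{align*}
(p_{4j-2},\,p_{4j-1},\,p_{4j},\,p_{4j+1})&=(a_j,\ c_{j+1},\ -b_j,\ -d_{j+1}),\\
(\ell_{4j-2},\,\ell_{4j-1},\,\ell_{4j},\,\ell_{4j+1})&=(-a'_j,\ -c'_{j+1},\ b'_j,\ d'_{j+1}),
\end{align*}
keeping only the coordinates of index at most $k$. The coefficients used here can be prescribed freely, so this map on vertices is onto.

If the point and the line are adjacent, their common element is $gu(\ell_1)=g'v(p_1)$. This means that
\[
a-a'=p_1tb',\qquad c-c'=p_1td',\qquad b'-b=\ell_1a,\qquad d'-d=\ell_1c.
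\]
The coefficients of $t^j$, $t^{j+1}$, $t^j$, $t^{j+1}$ in these four identities are the equations (\ref{Def}) of index $4j-2$, $4j-1$, $4j$, $4j+1$. For index $3$ we use $d_1'=-a_1'=\ell_2$. Thus the map preserves adjacency. As it also preserves colors, it is bijective on every neighborhood.
\end{proof}

Let $\Lambda_n=\langle U,V\rangle\le G_n$. The cosets $gU$, $gV$ with $g\in\Lambda_n$ form a component $X_n$ of $\Gamma_n$, and $\Lambda_n$ acts transitively on its points. Now fix $A,B\subseteq\F_q$ of size $r$, and fix $x_0\in A$. Let $\Gamma_n[A,B]$ be the $r$-regular subgraph induced by the points with color in $A$ and the lines with color in $B$. Let $Y_n$ be its component containing $v(x_0)U$. Then $Y_n$ is a subgraph of $X_n$, and $Y_n=X_n$ when $r=q$.

\begin{lem}\label{Tower}
\begin{enumerate}[(i)]
\item $Y_{n+1}$ covers $Y_n$, and $Y_n$ covers every component of $D(k,q)[A,B]$ for $k\le n$.
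\item Let $P$ be the point set of $Y_n$. Some group of automorphisms of $Y_n$ has $r$ orbits on $P$, each of size $|P|/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K_n$ be the kernel of $g\mapsto(c_1,b_0)$. It acts on $\Gamma_n[A,B]$ by left multiplication, preserves colors, and is transitive on the points of each color. Every component contains a point of color $x_0$, so every component is isomorphic to $Y_n$. Lemma \ref{Cover} now gives the second claim of (i), and reduction modulo $t^n$ gives the first.

The orbits on $P$ of the stabilizer of $Y_n$ in $K_n$ are the color classes. They have equal size, because each line of $Y_n$ has exactly one neighbor in each class.
\end{proof}

\section{Background on walks, trees and characters}\label{SecBack}

Define polynomials by $Q_{1,r}=z$, $Q_{2,r}=z^2-r$ and $Q_{m+1,r}=zQ_{m,r}-(r-1)Q_{m-1,r}$ for $m\ge2$. Evaluated at the adjacency operator of an $r$-regular graph, $Q_{m,r}$ counts non-backtracking walks of length $m$. By induction,
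\begin{equation}\label{Cheb}
Q_{m,r}(\mu+\nu)=\mu^m+\nu^m+(r-2)\sum_{i=0}^{m-2}\mu^i\nu^{m-2-i}\qquad\text{whenever }\mu\nu=r-1.
\end{equation}
Taking $r=q+1$ and $|\mu|=|\nu|=\sqrt q$, we get
\begin{equation}\label{Xi}
|Q_{m,q+1}(z)|\le\Xi_m:=q^{m/2-1}\bigl(q+1+(q-1)m\bigr)\qquad\text{for }z\in[-2\sqrt q,2\sqrt q].
\end{equation}

Let $\mathcal O=\F_q[[t^{-1}]]$. The {\em Bruhat--Tits tree} $\T$ has as vertices the homothety classes $[L]$ of $\mathcal O$-lattices in $\F_q((t^{-1}))^2$. Two classes are adjacent if they have representatives with one of index $q$ in the other. This is a $(q+1)$-regular tree. The group $SL_2(\F_q[t])$ acts on it and preserves both sides of its bipartition, and an element fixing $[L]$ fixes $L$; see \cite[Ch.\ II]{Serre}.

Let $\Delta(n)$ be the kernel of reduction modulo $t^n$ in $SL_2(\F_q[t])$. Let $\mathcal H_n$ be the Hilbert space of $\Delta(n)$-invariant real functions $F$ on the vertices of $\T$ for which
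\[
\|F\|^2=\sum_{w}\frac{F(w)^2}{|\Delta(n)_w|}<\infty.
\]
Here $w$ runs over representatives of the $\Delta(n)$-orbits, and $\Delta(n)_w$ is the (finite) stabilizer. Let $TF(w)$ be the sum of $F$ over the neighbors of $w$. The following consequence of Drinfeld's theorem \cite{Drinfeld} says that $\Delta(n)\backslash\T$ is a Ramanujan diagram.

\begin{thm}[Morgenstern \cite{Mor}; see also {\cite[Sec.\ 4.1]{Pap}}]\label{Diagram}
The operator $T$ is bounded and self-adjoint on $\mathcal H_n$. The indicator functions of the two sides of $\T$ lie in $\mathcal H_n$, and $T$ has norm at most $2\sqrt q$ on their orthogonal complement.
\end{thm}

For the rest of this section $q$ is odd. Let $tr:\F_q\to\F_p$ be the trace, $\psi(z)=e^{2\pi i\,tr(z)/p}$, and $\eta$ the quadratic character. For a nontrivial multiplicative character $\chi$, and for $a\in\F_q^*$ and $c\in\F_q$, put
\[
G(\chi)=\sum_{z\ne0}\chi(z)\psi(z),\qquad S(\chi;a,c)=\sum_{z\ne0}\chi(z)\psi(az^2+cz),\qquad C(a,c)=\sum_{z\in\F_q}\psi(az^3+cz).
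\]
We have $|G(\chi)|=\sqrt q$ and $G(\chi^p)=G(\chi)$ \cite[Ch.\ 5]{LN}. Weil's bound \cite[Ch.\ II]{Schmidt} gives $|S(\chi;a,c)|\le2\sqrt q$, and also $|C(a,c)|\le2\sqrt q$ when $p\ge5$. If $z\mapsto tr(f(z))$ is a quadratic form over $\F_p$ with radical $W$, then expanding the square gives
\begin{equation}\label{Radical}
\Bigl|\sum_{z\in\F_q}\psi(f(z))\Bigr|^2=q\,|W|.
\end{equation}

Fix a prime above $p$ in the field of $p(q-1)$-st roots of unity, and identify its residue field with $\F_q$. Let $\ord$ be its valuation, so that $\ord(p)=p-1$, and let $\omega$ be the Teichm\"uller character. Write $s(i)$ for the sum of the base-$p$ digits of $i$.

\begin{thm}[Stickelberger; see {\cite[Ch.\ 6]{Wash}}]\label{Stick}
For $0\le i\le q-2$, the sum $g_i=\sum_{z\neq0}\omega^{-i}(z)\psi(z)$ satisfies $\ord(g_i)=s(i)$.
\end{thm}

\section{Non-backtracking walks in the graphs \boldmath{$X_n$}}\label{SecWalk}

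Let $\Delta$ be the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\F_q[t])$ with $a_0=d_0=1$ and $c_0=0$. It contains $U$ and $V$, and it contains $\Delta(n)$ as a normal subgroup. Consider the adjacent vertices
\[
o=[\mathcal O\oplus\mathcal O],\qquad o'=[\mathcal O\oplus t\mathcal O].
\]
An element of $SL_2(\F_q[t])$ fixes $o$ exactly when it is constant. It fixes $o'$ exactly when $a,d$ are constant, $b=0$ and $\deg c\le1$. Therefore
\begin{equation}\label{Stab}
\Delta_o=U,\qquad \Delta_{o'}=V.
\end{equation}

For $g\in\Lambda_n$, choose a lift $\hat g\in\Delta$, and define the orbits
\[
\iota(gU)=\Delta(n)\hat go,\qquad \iota(gV)=\Delta(n)\hat go'.
\]
These are well defined. If $\delta\hat go=\hat ho$ with $\delta\in\Delta(n)$, then $\hat h^{-1}\delta\hat g\in U$ by (\ref{Stab}), so $gU=hU$. The same holds for lines. Hence $\iota$ is injective on the vertices of $X_n$. Since $U$ and $V$ meet $\Delta(n)$ trivially, every vertex in these orbits has trivial stabilizer in $\Delta(n)$.

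Given a real function $f$ on a set $P$ of points of $X_n$, let $\tilde f\in\mathcal H_n$ equal $f(x)$ on $\iota(x)$ for $x\in P$, and zero elsewhere. By the above, $\|\tilde f\|^2=\|f\|^2=\sum_x f(x)^2$.

\begin{lem}\label{Key}
Let $Y$ be a subgraph of $X_n$ with nonempty point set $P$, and let $m\ge2$ be even. For $x,y\in P$, let $W_m(x,y)$ be the number of non-backtracking walks of length $m$ from $x$ to $y$ in $Y$. If $H$ is a positive semidefinite matrix indexed by $P$ with nonnegative entries, then
\[
\sum_{x,y}W_m(x,y)H(x,y)\le\Xi_m\Tr H+\frac{(q+1)q^{m-1}}{|P|}\sum_{x,y}H(x,y).
\]
\end{lem}

\begin{proof}
For $x=gU$, let $W'_m(x,y)$ be the number of vertices in $\iota(y)$ at distance $m$ from $\hat go$. A non-backtracking walk from $x$ can be written uniquely as
\[
gU,\quad gu_1V,\quad gu_1v_1U,\quad gu_1v_1u_2V,\ \dots
\]
with $u_i\in U$ and $v_i\in V$, all nontrivial except possibly $u_1$. Assign to it the walk $\hat go,\ \hat gu_1o',\ \hat gu_1v_1o,\dots$ in $\T$. By (\ref{Stab}) and $U\cap V=\{1\}$, this walk does not backtrack, and the assignment is injective. In a tree, such a walk is determined by its endpoints. Hence
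\begin{equation}\label{Dominate}
W_m(x,y)\le W'_m(x,y).
\end{equation}

Let $f\in\R^P$, and let $\mathbf 1_+$ be the indicator function of the side of $\T$ containing $o$. Then $\langle\tilde f,\mathbf 1_+\rangle=\sum_xf(x)$ and $\|\mathbf 1_+\|^2\ge|P|$, and $\tilde f$ vanishes on the other side. The operator $Q_{m,q+1}(T)$ sums over spheres of radius $m$, so it multiplies $\mathbf 1_+$ by $(q+1)q^{m-1}$. Split $\tilde f$ into a multiple of $\mathbf 1_+$ and a function orthogonal to it. Theorem \ref{Diagram} and (\ref{Xi}) give
\[
\sum_{x,y}W'_m(x,y)f(x)f(y)=\langle Q_{m,q+1}(T)\tilde f,\tilde f\rangle\le\Xi_m\|f\|^2+\frac{(q+1)q^{m-1}}{|P|}\Bigl(\sum_xf(x)\Bigr)^2.
\]
As $H$ is a sum of matrices $ff^{\mathsf T}$, the lemma holds with $W'_m$ in place of $W_m$. The entries of $H$ are nonnegative, so (\ref{Dominate}) finishes the proof.
\end{proof}

\begin{remark}
\rm For completeness, here is the argument of \cite{YCZS} for Theorem \ref{Known} in our notation. The neighbor $[\mathcal O\oplus t^2\mathcal O]$ of $o'$ is fixed by $q^2$ lower triangular elements of $\Delta$, so it is not in the orbit $\Delta o$. The other neighbors of $o'$ are the vertices $v(x)o$. Thus, for a function $f$ on the points of $X_n$ and a line $\ell$, the value of $T\tilde f$ on $\iota(\ell)$ is $\sum_{x\sim \ell}f(x)$. If $f$ has sum zero, then $\sum_\ell(\sum_{x\sim \ell}f(x))^2\le\|T\tilde f\|^2\le4q\|f\|^2$. So $\lambda_2(X_n)\le2\sqrt q$, and Lemma \ref{Tower}(i) applies.
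\end{remark}

\section{Large eigenvalues of the graphs \boldmath{$CD(k,q)$}}\label{SecLarge}

We apply Lemma \ref{Key} to two matrices $H$. The first bounds the number of large eigenvalues, which already implies expansion. The second makes the spectral gap explicit.

\subsection{The number of large eigenvalues}

\begin{proof}[Proof of Theorem \ref{Sub} and of Theorem \ref{Main}(ii)]
The function $\mu\mapsto\mu+(r-1)/\mu$ increases for $\mu\ge\sqrt{r-1}$. So the hypothesis on $\theta$ allows us to write
\[
\theta=\mu+\frac{r-1}{\mu},\qquad\text{where }\mu>0\text{ and }\rho:=\frac{\mu^2}{r-1}>\sqrt q.
\]
By (\ref{Cheb}), $Q_{m,r}(\lambda)\ge\mu^m$ for all $\lambda\ge\theta$. Since $\rho>\sqrt q$, we can fix an even $m$, depending only on $q$, $r$ and $\theta$, such that
\begin{equation}\label{Choice}
\frac{r-1}{r}\rho^m\ge r\,\Xi_m+1.
\end{equation}

Let $P$ be the point set of $Y_n$, and $N$ its point--line incidence matrix. Suppose that $Y_n$ has $\kappa\ge1$ eigenvalues $\lambda\ge\theta$. Let $E$ be the orthogonal projection of $\R^P$ onto the span of the eigenvectors of $NN^{\mathsf T}$ with eigenvalue at least $\theta^2$. It has rank $\kappa$. Put
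\[
H(x,y)=E(x,y)^2.
\]
This matrix has nonnegative entries, and it is positive semidefinite by the Schur product theorem. The diagonal of $E$ is constant on the orbits of Lemma \ref{Tower}(ii), so $E(x,x)\le r\kappa/|P|$. Hence
\[
\Tr H\le\frac{r\kappa^2}{|P|},\qquad \sum_{x,y}H(x,y)=\Tr E^2=\kappa.
\]

The polynomial $Q_{m,r}$ is even, so $W_m$ acts as $Q_{m,r}(\lambda)$ on the $\lambda^2$-eigenspace of $NN^{\mathsf T}$. Thus $\sum_{x,y}W_m(x,y)E(x,y)=\Tr(W_mE)\ge\kappa\mu^m$. The entries of $W_m$ sum to $|P|\,r(r-1)^{m-1}$. By the Cauchy--Schwarz inequality,
\[
\sum_{x,y}W_m(x,y)H(x,y)\ge\frac{\kappa^2\mu^{2m}}{|P|\,r(r-1)^{m-1}}=\frac{\kappa^2}{|P|}\cdot\frac{r-1}{r}\rho^m.
\]
Substitute these estimates into Lemma \ref{Key} and divide by $\kappa^2/|P|$ to obtain
\[
\frac{r-1}{r}\rho^m\le r\,\Xi_m+\frac{(q+1)q^{m-1}}{\kappa}.
\]
By (\ref{Choice}), $\kappa\le(q+1)q^{m-1}$. This does not depend on $n$, and by Lemma \ref{Tower}(i) the same bound holds for every component of $D(k,q)[A,B]$.

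Now suppose that $r>\sqrt q+1$. We can then choose $\mu$ with $\sqrt{r-1}\,q^{1/4}<\mu<r-1$, which gives $\theta<r$. The multisets of eigenvalues $\lambda\ge\theta$ of the graphs $Y_n$ are nested and have bounded size, so they are all equal from some $n_0$ on. As $Y_{n_0}$ is connected,
\[
\lambda_2(Y_n)\le\max\{\theta,\lambda_2(Y_{n_0})\}<r\qquad\text{for all }n.
\]
The components of $D(k,q)[A,B]$ inherit this bound. Their girth, and hence their order, tends to infinity. So they form an expander family by Theorem \ref{Classical}.

Taking $A=B=\F_q$ gives the first claim of Theorem \ref{Main}(ii). The number of eigenvalues $\lambda\ge\theta$ of $CD(k,q)$ is then bounded and nondecreasing in $k$, so it is eventually constant. The second claim follows, since bipartite graphs have symmetric spectra.
\end{proof}

\subsection{An explicit spectral gap}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
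For $q\ge5$ this follows from Theorem \ref{Known}, so let $q\in\{3,4\}$. It suffices to bound $\lambda=\lambda_2(X_n)$. Suppose that $\lambda>q-10^{-13}$, and define $\sigma>0$ by
\[
\sigma^2=2(q^2-\lambda^2)\le4q(q-\lambda)<1.6\cdot10^{-12}.
\]
Let $P$ and $N$ be the point set and the incidence matrix of $X_n$. Let $E$ now be the orthogonal projection onto the $\lambda^2$-eigenspace of $NN^{\mathsf T}$. Its diagonal is constant, because $\Lambda_n$ is transitive on $P$. Let $\Phi(x)$ be the column of $E$ indexed by $x$, scaled to have length one. Then $\langle\Phi(x),\Phi(y)\rangle=E(x,y)/E(x,x)$ and $\sum_x\Phi(x)=0$. For each $x$, the identity $NN^{\mathsf T}E=\lambda^2E$ gives
\[
\sum_y(NN^{\mathsf T})(x,y)\,\|\Phi(x)-\Phi(y)\|^2=2(q^2-\lambda^2)=\sigma^2.
\]
In particular,
\begin{equation}\label{Step}
\|\Phi(x)-\Phi(y)\|\le\sigma\quad\text{whenever $x$ and $y$ have a common neighbor.}
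\end{equation}

Put $\tau=10^9$, and consider the Gaussian kernel
\[
H(x,y)=e^{-\tau\|\Phi(x)-\Phi(y)\|^2}=e^{-2\tau}\sum_{j\ge0}\frac{(2\tau)^j}{j!}\langle\Phi(x),\Phi(y)\rangle^j.
\]
It is positive semidefinite by the Schur product theorem. Its entries are positive and its diagonal entries equal $1$. By transitivity all of its rows have the same sum, say $\alpha|P|$.

We claim that $\alpha<10^{-4}$. Fix a point $x$, and let $R(y)=\|\Phi(y)-\Phi(x)\|$. Since $\sum_y\Phi(y)=0$, some point $y$ has $R(y)\ge\sqrt2$. Take a path from $x$ to $y$. For each integer $i\ge0$ with $2i\sigma\le\sqrt2$, let $x_i$ be the first point on the path with $R(x_i)\ge2i\sigma$. By (\ref{Step}), $R(x_i)<(2i+1)\sigma$. So we have more than $1/(\sqrt2\sigma)$ points $x_i$, and their $R$-values differ pairwise by at least $\sigma$. For every $z\in P$, the triangle inequality gives
\[
\sum_iH(x_i,z)\le\sum_ie^{-\tau(R(x_i)-R(z))^2}\le2\sum_{j\ge0}e^{-\tau j^2\sigma^2}\le2+\frac{\sqrt{\pi/\tau}}{\sigma}.
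\]
Averaging over $z$, we find $\alpha\le2\sqrt2\,\sigma+\sqrt{2\pi/\tau}<10^{-4}$, as claimed.

Take $m=18$. If $W_{18}(x,y)\ne0$, then $\|\Phi(x)-\Phi(y)\|\le9\sigma$ by (\ref{Step}), and so $H(x,y)\ge1-81\tau\sigma^2>0.87$. Lemma \ref{Key}, divided by $|P|$, yields
\[
0.87\,q(q-1)^{17}\le q^8(19q-17)+10^{-4}(q+1)q^{17}.
\]
For $q=3$ the left side exceeds $342000$ and the right side is below $315000$. For $q=4$ the left side exceeds $4\cdot10^8$ and the right side is below $2\cdot10^7$. Both are contradictions.
\end{proof}

\section{The eigenvalue \boldmath{$2\sqrt q$} of the graphs \boldmath{$D(5,q)$}}\label{SecFive}

If $q\le4$, then $\lambda_2(CD(5,q))<q\le2\sqrt q$. If $q>4$, then by Theorem \ref{Known} we have $\lambda_2(CD(5,q))=2\sqrt q$ exactly when $2\sqrt q$ is an eigenvalue of $D(5,q)$. For even $q\ge8$, the point collinearity graph of $D(4,q)$ has the eigenvalue $3q$ \cite[Sec.\ 5]{MSW}. Hence $2\sqrt q$ is an eigenvalue of $D(4,q)$, and so of $D(5,q)$.

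From now on $q\ge5$ is odd. We first restate the spectral computations of \cite{GT,MSW} in a form suited to the equality case.

\begin{lem}\label{Sums}
Every number $|S(\chi;a,c)|$ is an eigenvalue of $D(5,q)$. If $p\ge5$, then so is every number $|C(a,c)|$, and every eigenvalue in $[2\sqrt q,q)$ has one of these two forms.
\end{lem}

\begin{proof}
By \cite[Lem.\ 2.1]{GT}, $D(5,q)$ is isomorphic to the graph in which $p_i+\ell_i$, for $i=2,3,4,5$, must equal $xy$, $xy^2$, $x^2y$, $x^2y^2$, where $x=p_1$ and $y=\ell_1$. The Fourier transform in the last four coordinates splits its incidence matrix into the blocks
\[
M=\bigl[\psi(\alpha xy+\beta xy^2+\gamma x^2y+\delta x^2y^2)\bigr]_{x,y\in\F_q},\qquad(\alpha,\beta,\gamma,\delta)\in\F_q^4.
\]
Up to sign, the eigenvalues of the graph are the singular values of these blocks. Singular values do not change if we translate $x$ or $y$, or drop terms that depend on only one of them. The zero parameter contributes $q$ and $0$.

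Suppose that $\delta\ne0$. After translations we may assume $\beta=\gamma=0$. For nontrivial $\chi$, extended by $\chi(0)=0$, we have $M\chi=S(\chi;\delta,\alpha)\overline\chi$. This accounts for $q-2$ singular values. The orthogonal complement of these characters is spanned by the indicator functions of $\{0\}$ and $\F_q^*$. In the corresponding orthonormal basis $M$ acts by
\[
\mat1{\sqrt{q-1}}{\sqrt{q-1}}{S_0},\qquad S_0=\sum_{z\ne0}\psi(\delta z^2+\alpha z).
\]
As $|S_0|\le\sqrt q+1$, the squared moduli of the entries sum to at most $3q+2\sqrt q<4q$. So the last two singular values are below $2\sqrt q$.

Suppose that $\delta=0$, $\beta\gamma\ne0$ and $p\ge5$. A translation removes $\alpha$. With $a=1/(3\beta\gamma)$,
\[
\beta xy^2+\gamma x^2y=a(\gamma x+\beta y)^3-a\gamma^3x^3-a\beta^3y^3.
\]
Hence $M$ has the singular values of additive convolution with $\psi(az^3)$. These are the numbers $|C(a,c)|$, $c\in\F_q$.

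In the remaining case we may assume by symmetry that $\gamma=\delta=0$ and $f(y)=\alpha y+\beta y^2$ is nonzero. The $(y,y')$ entry of $M^*M$ is $q$ if $f(y)=f(y')$, and $0$ otherwise. So all singular values are at most $\sqrt{2q}$.
\end{proof}

\subsection{Fields for which the bound is attained}

\begin{lem}\label{Attained}
If $e$ is even, or if $p\in\{3,5\}$ and $e\ge2$, then $2\sqrt q$ is an eigenvalue of $D(5,q)$.
\end{lem}

\begin{proof}
Let $q=q_0^2$, and put $\chi=\omega^{(q_0+1)/2}$. Then $\chi^2$ is nontrivial and $\chi^{q_0}=\chi\eta$. Therefore
\[
S(\chi^2;1,0)=\sum_{z\ne0}\chi(z^2)\psi(z^2)=G(\chi)+G(\chi\eta)=2G(\chi),
\]
which has modulus $2\sqrt q$.

Now let $e\ge2$, and let $W$ be a two-dimensional $\F_p$-subspace of $\F_q$. Then $\prod_{w\in W}(z-w)=z^{p^2}+c_1z^p+c_0z$ for some $c_0,c_1\in\F_q$ \cite[Ch.\ 3]{LN}. If $w_1,\dots,w_{p+1}$ span the one-dimensional subspaces of $W$, then
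\[
c_0=\prod_{i}(-w_i^{p-1})=a^{1-p},\qquad\text{where }a=(w_1\cdots w_{p+1})^{-1}.
\]
Choose $c$ with $2c^p=a^pc_1$. Then $W$ is the full set of roots of $L(z)=a^pz^{p^2}+2c^pz^p+az$. The quadratic form $tr(az^{p+1}+cz^2)$ has polar form $(z,w)\mapsto tr(w^pL(z))$, so its radical is $W$. By (\ref{Radical}), the sum $Z=\sum_z\psi(az^{p+1}+cz^2)$ has modulus $p\sqrt q$.

If $p=3$, then $Z=S(\eta;a,c)+\sum_y\psi(ay^2+cy)$. Hence $|S(\eta;a,c)|\ge3\sqrt q-\sqrt q=2\sqrt q$.

If $p=5$, take a nonsquare $\nu\in\F_q$. Then
\[
2C(a,c)=Z+\sum_z\psi(a\nu^3z^6+c\nu z^2).
\]
The radical of the last quadratic form consists of the roots in $\F_q$ of
\[
a^5\nu^{15}z^{25}+2c^5\nu^5z^5+a\nu^3z=(\sqrt\nu)^5L(\sqrt\nu\,z).
\]
It is zero, because $W\subseteq\F_q$ and $\sqrt\nu\notin\F_q$. Hence $|C(a,c)|\ge(5\sqrt q-\sqrt q)/2=2\sqrt q$.

In both cases Weil's bound forces equality. Lemma \ref{Sums} completes the proof.
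\end{proof}

\subsection{Fields for which the bound is strict}

It remains to treat $q=5$, and $p\ge7$ with $e$ odd. We compare valuations with $\ord(4q)=e(p-1)$. For $z\ne0$ we have $\psi(z)=\frac1{q-1}\sum_{i=0}^{q-2}g_i\omega^i(z)$. Consequently, if $ac\ne0$,
\begin{equation}\label{Expand}
\sum_{z\ne0}\omega^{-b}(z)\psi(az^h+cz)=\frac1{q-1}\sum_{\substack{0\le i,j\le q-2\\ hi+j\equiv b\ (\mathrm{mod}\ q-1)}}g_i\,g_j\,\omega^i(a)\,\omega^j(c).
\end{equation}
By Theorem \ref{Stick}, the term indexed by $(i,j)$ has valuation $s(i)+s(j)$.

Take $1\le b\le q-1$ and a pair $(i,j)\ne(0,0)$ in this sum. Write $b_u,i_u,j_u$ for the base-$p$ digits, with $u$ read modulo $e$, and start from the vector $(hi_u+j_u)_u$. A {\em carry} subtracts $p$ from an entry that is at least $p$, and adds $1$ to the next entry. It preserves the represented residue modulo $q-1$, keeps the vector nonzero, and lowers the sum of the entries by $p-1$. So after some number $\kappa\ge0$ of carries we reach $(b_u)_u$, and
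\begin{equation}\label{Carry}
h\,s(i)+s(j)=s(b)+(p-1)\kappa.
\end{equation}
Let $n_h(b)$ be the number of digits of $b$ not divisible by $h$. Initially at most $s(j)$ entries are not divisible by $h$, and each carry changes at most two entries. Therefore
\begin{equation}\label{Residue}
s(j)\ge n_h(b)-2\kappa.
\end{equation}

\begin{lem}\label{StrictS}
If $p\ge5$ and $e$ is odd, then $|S(\chi;a,c)|\ne2\sqrt q$.
\end{lem}

\begin{proof}
Write $S=S(\chi;a,c)$ and $\chi=\omega^{-b}$, where $1\le b\le q-2$. Suppose first that $c\ne0$. With $h=2$, (\ref{Carry}) and (\ref{Residue}) give
\[
2\bigl(s(i)+s(j)\bigr)\ge s(b)+n_2(b)+(p-3)\kappa.
\]
The left side equals $s(b)+n_2(b)$ exactly when $\kappa=0$ and $s(j)=n_2(b)$. This holds for a single pair, namely $i_u=\lfloor b_u/2\rfloor$ and $j_u=b_u-2i_u$. So $\ord(S)=(s(b)+n_2(b))/2$. The conjugate $\overline S$ is a sum of the same kind with $b$ replaced by $q-1-b$, whose digits $p-1-b_u$ have the same parities as those of $b$. Thus
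\[
\ord(S\overline S)=\frac{e(p-1)}2+n_2(b)\le\frac{e(p+1)}2<e(p-1).
\]

Suppose now that $c=0$. If $\chi(-1)=-1$, then $S=0$. Otherwise $\chi=\chi_1^2$ for some $\chi_1$, and
\[
S=\overline{\chi_1}(a)\bigl(G(\chi_1)+\eta(a)G(\chi_1\eta)\bigr).
\]
So $|S|=2\sqrt q$ would force $G(\chi_1)=\pm G(\chi_1\eta)$. Since $s(i)\equiv i\pmod{p-1}$, the valuations of these Gauss sums differ by $(q-1)/2$ modulo $p-1$. For odd $e$ this residue is $(p-1)/2$, a contradiction.
\end{proof}

\begin{lem}\label{StrictC}
If $q=5$, or if $p\ge7$ and $e$ is odd, then $|C(a,c)|\ne2\sqrt q$.
\end{lem}

\begin{proof}
For $q=5$ we have $C(a,c)=1+2\cos\frac{2\pi(a+c)}5+2\cos\frac{2\pi(3a+2c)}5$. The elements $a+c$ and $3a+2c$ are not both zero, so $|C(a,c)|<4<2\sqrt5$.

Let $p\ge7$. The sum $C=C(a,c)$ is real, so it is enough to show that $C=0$ or $\ord(C)<e(p-1)/2$. Suppose that $c=0$. If $p\equiv2\pmod3$, then cubing permutes $\F_q$ and $C=0$. If $p\equiv1\pmod 3$, then $C=g_i\omega^i(a)+g_{2i}\omega^{2i}(a)$ with $i=(q-1)/3$, so $\ord(C)=e(p-1)/3$.

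For $c\neq0$, use (\ref{Expand}) with $h=3$ and $b=q-1$. The terms $z=0$ and $(i,j)=(0,0)$ together contribute $q/(q-1)$ to $C$, which has valuation $e(p-1)$. For all other pairs, (\ref{Carry}) gives
\[
3\bigl(s(i)+s(j)\bigr)=(e+\kappa)(p-1)+2s(j).
\]
If $p\equiv1\pmod3$, this is smallest only at $(i,j)=((q-1)/3,0)$, and $\ord(C)=e(p-1)/3$. If $p\equiv2\pmod3$, then $n_3(b)=e$, and by (\ref{Residue}) the right side is at least $e(p+1)+(p-5)\kappa$. It equals $e(p+1)$ exactly when $\kappa=0$ and $s(j)=e$, that is, when $j_u=1$ and $i_u=(p-2)/3$ for all $u$. So $\ord(C)=e(p+1)/3$. Both values are less than $e(p-1)/2$.
\end{proof}

Lemmas \ref{Sums}--\ref{StrictC} complete the proof of Theorem \ref{Equality}.

\section{Final Remarks}

For fixed $q$, the sequence $\lambda_2(CD(k,q))$ is nondecreasing, and its limit lies in $[2\sqrt{q-1},2\sqrt q]$. We have shown that this limit is less than $q$ for every $q\ge3$, and that it equals $2\sqrt q$ for the fields in Corollary \ref{AllK}. We have not determined it when $q$ is an odd prime, or when $p\ge7$ and $e$ is odd. For $q=5$, Theorem \ref{Main}(ii) leaves only finitely many eigenvalues above $4.33$ in the whole family, but we do not know whether there are any besides $5$. It would be interesting to decide whether $\theta_q$ can be replaced by $2\sqrt{q-1}$, which would be optimal.

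Theorem \ref{Diagram} holds for every principal congruence subgroup. So the proofs of Lemma \ref{Key} and Theorem \ref{Main}(i) apply without change to the coset graph of $\langle U,V\rangle$ modulo any nonzero multiple of $t^2$. This is an instance of super-strong approximation in positive characteristic, a problem that is open in general; see \cite{BB}.

\begin{thebibliography}{99}

\bibitem{BRS} B. Barak, P. Raghavendra and D. Steurer, Rounding semidefinite programming hierarchies via global correlation, {\em Proc. 52nd FOCS} (2011), 472--481.

\bibitem{BB} O. Becker and E. Breuillard, Uniform expansion in finite groups of Lie type, arXiv:2608.00755.

\bibitem{Drinfeld} V. G. Drinfeld, The proof of Petersson's conjecture for $GL(2)$ over a global field of characteristic $p$, {\em Funct. Anal. Appl.} 22 (1988), 28--43.

\bibitem{Gamburd} A. Gamburd, On the spectral gap for infinite index ``congruence'' subgroups of $SL_2(\mathbb Z)$, {\em Israel J. Math.} 127 (2002), 157--200.

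\bibitem{GT} H. Gupta and V. Taranchuk, On the eigenvalues of the graphs $D(5,q)$, {\em Finite Fields Appl.} 94 (2024), 102358.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, {\em Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{Kahale} N. Kahale, Eigenvalues and expansion of regular graphs, {\em J. ACM} 42 (1995), 1091--1106.

\bibitem{LU} F. Lazebnik and V. A. Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, {\em Discrete Appl. Math.} 60 (1995), 275--284.

\bibitem{LWang} F. Lazebnik and Y. Wang, Some families of graphs, hypergraphs and digraphs defined by triangular systems of polynomial equations, {\em Electron. J. Combin.}, Dynamic Survey DS28 (2026).

\bibitem{LLW} W.-C. W. Li, M. Lu and C. Wang, Recent developments in low-density parity-check codes, in {\em Coding and Cryptology}, Lecture Notes in Comput. Sci. 5557, Springer, 2009, 107--123.

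\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{MSW} G. E. Moorhouse, S. Sun and J. Williford, The eigenvalues of the graphs $D(4,q)$, {\em J. Combin. Theory Ser. B} 125 (2017), 1--17.

\bibitem{Mor} M. Morgenstern, Ramanujan diagrams, {\em SIAM J. Discrete Math.} 7 (1994), 560--570.

\bibitem{Pap} M. Papikian, Graph Laplacians, component groups and Drinfeld modular curves, {\em M\"unster J. Math.} 9 (2016), 221--251; arXiv:1505.06860.

\bibitem{Schmidt} W. M. Schmidt, {\em Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{Serre} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{Wash} L. C. Washington, {\em Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{YCZS} F. Yang, H. Cai, C. Zhang and Q. Sun, A proof of Ustimenko's eigenvalue conjecture for the graphs $D(k,q)$ via Bruhat--Tits quotients, arXiv:2612.41063.

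\end{thebibliography}

\end{document}
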